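\documentclass[aps,prd,onecolumn,nofootinbib,11pt]{revtex4}
\usepackage[a4paper,left=20mm,right=20mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\begin{document}

\title{Warm Higgs-Starobinsky inflation from sphaleron heating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we construct a warm Higgs-Starobinsky (HS) model that is strongly dissipative and has a red scalar spectrum. With the usual dissipative parameters, the coupling between inflaton and radiation perturbations makes the spectrum of this potential blue. We couple the conformal factor $y$ linearly to the topological density of a hidden Yang-Mills field and derive the friction from the sphaleron rate. The dissipation ratio $Q$ then has a minimum at $y=3$, for any temperature dependence $T^c$ with $0\le c<4$. For the mode that crosses the horizon there, the growth of the perturbations drops out of the tilt. At leading order in slow roll we obtain $n_s=1-2/(1+Q)$ and $1.35/(N+\frac12)\le 1-n_s\le 1.62/N$, where $N$ is the number of e-folds. For cubic dissipation, the observed amplitude and the thermal history give $Q\simeq64$, $N\simeq47$ and $n_s\simeq0.969$. Neighbouring couplings cover the values preferred by Planck and by ACT. We also constrain the parameters of the HS action.
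\end{abstract}

\maketitle

\section{Introduction}

The hot Big Bang model describes the universe from nucleosynthesis onwards, but it explains neither its flatness and homogeneity nor the origin of the anisotropies of the cosmic microwave background (CMB). An early period of inflation accounts for all three \cite{Starobinsky,Guth,Linde}. In cold inflation the radiation is created afterwards, during reheating. In warm inflation \cite{BereraFang,Berera} a friction term $\Gamma\dot\phi$ maintains a thermal bath throughout. The regime is called strong when $Q=\Gamma/3H\gg1$. Such friction is hard to obtain without spoiling the potential \cite{YokoyamaLinde}. One known mechanism is sphaleron heating, in which the inflaton couples to the topological density of a Yang-Mills field \cite{BGK}.

Among the cold models, $R^2$ inflation \cite{Starobinsky} and Higgs inflation \cite{Bezrukov} share the same plateau potential, and the Higgs-Starobinsky (HS) model combines them \cite{Salvio,Calmet,Ema,He}. Samart, Ma-adlerd and Channuie \cite{SMC} studied its warm version with a postulated dissipative parameter $\Gamma=C_1T$. They reported agreement with Planck 2018 in both the weak and the strong regime. Postulated forms of $\Gamma$ have also been applied to warm Higgs inflation \cite{Kamali,Eadkhong,Cheng}. Recently, Casado-Turri\'on et al.\ \cite{Casado} argued that dissipation in non-minimally coupled theories should be computed in the frame where the model is defined. They worked out examples with temperature-independent friction.

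The strong regime faces a serious obstacle. When $\Gamma$ increases with temperature, radiation perturbations feed back on the inflaton and amplify the spectrum by a high power of $Q$ \cite{GrahamMoss,BBMR,MG}. This effect was not included in Ref.~\cite{SMC}. Since $Q$ normally increases during inflation, it makes the spectrum blue. For this reason the strong-regime models of sphaleron heating use a hybrid potential with a waterfall field, a steep monomial \cite{BGK} or a runaway potential \cite{DasRamos}. DeRocco, Graham and Kalia \cite{DGK} noted that, with the axion-like coupling, the Starobinsky potential cannot reproduce the CMB data in the strong regime. In addition, the amplification at finite $Q$ is usually taken from numerical fits, which differ between authors and enter the predicted tilt \cite{WI2easy}.

In this work we remove the obstacle without changing the potential. The scalaron of the HS model is the logarithm of the conformal factor $y$. The simplest coupling in the Jordan frame is therefore linear in $y$, and exponential in the scalaron. We show that with this coupling $Q$ passes through a minimum at $y=3$, where the tilt is red and independent of the amplification. To our knowledge, this is the first realization of strongly dissipative inflation on the Starobinsky potential that has a friction derived from an action, includes the growing mode and gives the observed tilt. We take the heating mechanism from Ref.~\cite{BGK}, the treatment of frames from Ref.~\cite{Casado} and the perturbation equations from Refs.~\cite{BBMR,MG}. Related couplings of curvature to an Abelian field have been used for magnetogenesis in cold inflation \cite{Savchenko,Durrer}.

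The paper is organized as follows. In Sec.~\ref{setup} we introduce the action, solve the slow-roll equations and derive the spectral index. In Sec.~\ref{data} we compare the strong and weak regimes with the Planck and ACT data. We conclude in Sec.~\ref{concl}.

\section{Model Set-up}
\label{setup}

\subsection{The HS action}

With signature $(-,+,+,+)$ and reduced Planck mass $M_p$, we consider the Jordan-frame action
\begin{equation}
S_J=\int d^4x\sqrt{-g_J}\left[\frac{M_p^2}{2}R+\frac{\xi}{2}h^2\hat R+\alpha\hat R^2-\frac12(\partial h)^2-\frac{\lambda}{4}h^4+{\cal L}_{\rm YM}\right],
\label{SJ}
\end{equation}
where
\begin{equation}
\hat R=R+\frac{2\theta_0}{M_p^2}\,q\,,\qquad q=\frac{\alpha_g}{8\pi}\,G^a_{\mu\nu}\tilde G^{a\,\mu\nu}.
\end{equation}
Here $h$ is the Higgs field, $\alpha,\lambda>0$ and $\xi\gg1$. The Lagrangian ${\cal L}_{\rm YM}$ describes a hidden $SU(N_c)$ sector with coupling $\alpha_g$, and $q$ is its topological density. The bath consists of this sector, while the Standard Model fields remain cold during inflation. We do not use QCD, because light quarks develop large chemical potentials \cite{BDZ,Mojahed}.

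The HS action is recovered for $\theta_0=0$. The appearance of the same $\hat R$ in both non-minimal terms is an assumption of the model, and it has a simple meaning. We replace $\alpha\hat R^2$ by $2\alpha\psi\hat R-\alpha\psi^2$ and trade the auxiliary field $\psi$ for $y$, defined by $M_p^2(y-1)=\xi h^2+4\alpha\psi$. This gives
\begin{eqnarray}
S_J&=&\int d^4x\sqrt{-g_J}\left[\frac{M_p^2}{2}\,yR+\theta_0(y-1)\,q-\frac12(\partial h)^2-U+{\cal L}_{\rm YM}\right],
\label{SJy}\\
U&=&\frac{\left[M_p^2(y-1)-\xi h^2\right]^2}{16\alpha}+\frac\lambda4h^4 .
\end{eqnarray}
Thus the only new term is a topological angle $\theta=\theta_0(y-1)$ that is linear in the conformal factor.

For $y>1$, the minimum of $U$ with respect to $h$ is at $h^2=\xi M_p^2(y-1)/(\xi^2+4\alpha\lambda)$. There
\begin{equation}
U=\frac34M^2M_p^2(y-1)^2,\qquad M^2=\frac{M_p^2}{12\alpha+3\xi^2/\lambda}\,,
\label{M}
\end{equation}
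in agreement with Ref.~\cite{He}. We pass to the Einstein frame with $g_{\mu\nu}=y\,g_{J\mu\nu}$ and $\phi=\sqrt{3/2}\,M_p\ln y$. The squared Higgs mass is then $\xi M_p^2(y-1)/(2\alpha y)\ge24\xi H^2$. Along the minimum, the Higgs kinetic term is at most $y/[6\xi(y-1)]$ times that of $\phi$. We may therefore eliminate $h$. Since $\sqrt{-g}\,q$ does not depend on the metric, we are left with a canonical scalaron, its coupling $\theta q$, and
\begin{equation}
V=\frac34M^2M_p^2\left(1-\frac1y\right)^2,\qquad \frac1f\equiv\frac{d\theta}{d\phi}=\sqrt{\frac23}\,\frac{\theta_0\,y}{M_p}\,.
\label{V}
\end{equation}
The potential is that of Starobinsky, but the decay constant $f$ depends on the field.

\subsection{Cosmological equations with sphaleron heating}

In a plasma at Jordan-frame temperature $T_J$, a slowly varying angle induces \cite{McLerran,BGK}
\begin{equation}
\langle q\rangle_J=-\frac{\Gamma_{\rm sph}}{2T_J}\frac{d\theta}{dt_J}\,,\qquad \Gamma_{\rm sph}\equiv2\kappa(T_J)\,T_J^4 .
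\end{equation}
At weak coupling the sphaleron rate corresponds to $\kappa\sim\frac12(N_c\alpha_g)^5$ \cite{MooreTassler}. The free energy does not depend on $\theta$ in perturbation theory, so this coupling generates no perturbative thermal potential. The Einstein-frame quantities are $dt=\sqrt y\,dt_J$, $T=T_J/\sqrt y$ and $q=q_J/y^2$. The force on the scalaron is then $\langle q\rangle/f=-\Gamma\dot\phi$, with
\begin{equation}
\Gamma=\frac{\kappa T^3}{f^2}=\gamma(T_J)\,y^{1/2},\qquad \gamma(T_J)=\frac{2\theta_0^2}{3M_p^2}\,\kappa(T_J)\,T_J^3 .
\label{Gamma}
\end{equation}

In order to compare with earlier work, we treat the larger family
\begin{equation}
\Gamma=\gamma(T_J)\,y^m,\qquad c\equiv\frac{d\ln\gamma}{d\ln T_J}\,,\qquad 0\le c\le c_{\max}<4 .
\label{family}
\end{equation}
Our model has $m=1/2$. A field-independent law $\Gamma\propto T^c$ has $m=-c/2$, which includes Ref.~\cite{SMC} for $c=1$ and the axion-like coupling for $c=3$. The quadratic field dependence considered in Ref.~\cite{Casado} corresponds at large field to $m=1/2$ and $c=0$. The function $\gamma$ need not be a power, so the running of $\alpha_g$ is included.

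The background obeys
\begin{equation}
\ddot\phi+(3H+\Gamma)\dot\phi+V'=0\,,\qquad \dot\rho_r+4H\rho_r=\Gamma\dot\phi^2,\qquad 3M_p^2H^2=\tfrac12\dot\phi^2+V+\rho_r\,,
\end{equation}
where $\rho_r=C_rT^4$ and $C_r=\pi^2g_*/30$. In slow roll we have $3M_p^2H^2=V$, $3H(1+Q)\dot\phi=-V'$ and $\rho_r=\frac34Q\dot\phi^2$. For the potential (\ref{V}) these give
\begin{equation}
H=\frac M2\,\frac{y-1}{y}\,,\qquad \dot\phi=-\sqrt{\frac23}\,\frac{MM_p}{y(1+Q)}\,,\qquad C_rT_J^4=\frac{M^2M_p^2}{2}\,\frac{Q}{(1+Q)^2}\,.
\label{SR}
\end{equation}
The field has cancelled from the last relation, so the Jordan-frame temperature is a function of $Q$ alone. This is a special property of the Starobinsky potential. The definition of $Q$ now separates into
\begin{equation}
\frac{Q}{\gamma\big(T_J(Q)\big)}=\frac{2}{3M}\,u(y)\,,\qquad u(y)=\frac{y^{m+1}}{y-1}\,.
\label{sep}
\end{equation}
By Eq.~(\ref{SR}), the logarithmic derivative of the left-hand side with respect to $Q$ is
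\begin{equation}
D=1+\frac c4\,\frac{Q-1}{Q+1}\ \ge\ 1-\frac{c_{\max}}4>0 .
\end{equation}
Hence Eq.~(\ref{sep}) has exactly one solution $Q$ for each $y>1$, and
\begin{equation}
\frac{d\ln Q}{d\ln y}=\frac1D\,\frac{d\ln u}{d\ln y}=\frac{m(y-1)-1}{D\,(y-1)}\,.
\label{dQ}
\end{equation}

This solution is stable. At fixed $\phi$, the relative deviations $v$ of $\dot\phi$ and $e$ of $\rho_r$ satisfy
\begin{equation}
\dot v/H=-3(1+Q)v-\tfrac34cQ\,e\,,\qquad \dot e/H=8v-(4-c)\,e\,.
\end{equation}
The matrix has trace $-(7-c+3Q)<0$ and determinant $12(1+Q)D>0$, so both modes decay, as expected from Ref.~\cite{MossXiong}.

The first slow-roll parameter and the number of e-folds remaining are
\begin{equation}
\epsilon_H=\frac{4}{3(1+Q)(y-1)^2}\,,\qquad N=\frac34\int_{y_e}^{y}(1+Q)\left(1-\frac1{y'}\right)dy' ,
\label{N}
\end{equation}
where $y_e$ is defined by $\epsilon_H=1$.

\subsection{Power spectrum and spectral index}

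We define $\Phi=H\delta\phi/\dot\phi$, ${\cal E}=\delta\rho_r/\rho_r$ and $z=k/aH$, and write the momentum potential of the radiation as $4\rho_r\Psi/3H$. The perturbation of the friction is
\begin{equation}
\frac{\delta\Gamma}{\Gamma}=\frac c4\,{\cal E}+\left(m+\frac c2\right)\frac{\dot y}{Hy}\,\Phi .
\end{equation}
The second term is of first order in slow roll, as are the metric perturbations. At leading order the equations therefore take their standard form \cite{BBMR,MG,WI2easy},
\begin{eqnarray}
\Phi''+3(1+Q)\Phi'+z^2\Phi+\tfrac34cQ\,{\cal E}&=&\nu\,,\nonumber\\
{\cal E}'+(4-c)\,{\cal E}-\tfrac43z^2\Psi-8\Phi'&=&-\frac{4\nu}{3Q}\,,\label{pert}\\
\Psi'+3\Psi+\tfrac14{\cal E}+3\Phi&=&0\,,\nonumber
\end{eqnarray}
where a prime denotes a derivative with respect to $\tau=\ln a$. The fluctuation-dissipation theorem fixes the noise,
\begin{equation}
\langle\nu_{\bf k}(\tau)\,\nu_{{\bf k}'}(\tau')\rangle=\frac{2\Gamma TH^2}{\dot\phi^2}\,\frac{z^3}{k^3}\,\delta(\tau-\tau')\,(2\pi)^3\delta^3({\bf k}+{\bf k}') .
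\end{equation}

The curvature perturbation is the late-time value of $-\Phi$. Let $K(z)$ be the late-time response of $\Phi$ to a unit impulse of $\nu$ applied at $z$. Integrating over the noise and using $\dot\phi^2=4C_rT^4/3Q$, we obtain the thermal spectrum
\begin{equation}
\Delta_{\cal R}=\frac{\Gamma TH^2}{\pi^2\dot\phi^2}\,F=\frac{9Q^2F}{4\pi^2C_r}\left(\frac HT\right)^3,\qquad F=\int_0^\infty dz\,z^2K^2(z)\,.
\label{Delta}
\end{equation}
The vacuum contribution is smaller by a factor of order $H/(QFT)$ and matters only in the weak regime.

The function $F$ contains the whole effect of the growing mode. For $c=3$ it is the function $F_2$ of Ref.~\cite{MG}, and at large $Q$ it scales as $Q^{3c-1/2}$ \cite{GrahamMoss}. For our main result we need only that $F$ is a smooth function of $Q$ and $c$, which are the sole parameters in Eq.~(\ref{pert}). Since $c$ depends on $T_J$, and $T_J$ on $Q$, the value of $F$ along the trajectory depends on $Q$ alone. We write $\sigma=d\ln F/d\ln Q$ for its total slope.

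From Eq.~(\ref{SR}) we have $H/T=M(y-1)/(2T_J\sqrt y)$, and so the spectrum factorizes,
\begin{equation}
\Delta_{\cal R}=W(Q)\,\frac{(y-1)^3}{y^{3/2}}\,,\qquad W(Q)=\frac{9Q^2F}{4\pi^2C_r}\left(\frac{M}{2T_J}\right)^3 .
\end{equation}
We define
\begin{equation}
w\equiv\frac1D\,\frac{d\ln W}{d\ln Q}=\frac1D\left(2+\sigma+\frac34\,\frac{Q-1}{Q+1}\right).
\label{w}
\end{equation}
At leading order $1-n_s=d\ln\Delta_{\cal R}/dN$. Equations (\ref{dQ}) and (\ref{N}) then give, for any value of $Q$,
\begin{equation}
1-n_s=\frac{2}{3(1+Q)(y-1)^2}\Big\{3(y+1)+2w\big[m(y-1)-1\big]\Big\}.
\label{master}
\end{equation}

As a check, we take the axion-like coupling at $Q\gg1$. Then $c=3$, $m=-3/2$, $\sigma=17/2$ and $w=45/7$, so that $1-n_s=4(11-19y)/[7Q(y-1)^2]$. This agrees with the result $n_s-1=3(27\varepsilon-19\eta)/7Q$ of Ref.~\cite{BGK}, evaluated with $\varepsilon=4/[3(y-1)^2]$ and $\eta=4(2-y)/[3(y-1)^2]$.

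\section{Confrontation with the Planck and ACT data}
\label{data}

We use the amplitude $A_s=2.1\times10^{-9}$ at the pivot scale $k_*=0.05\,{\rm Mpc}^{-1}$, and a star marks its horizon crossing. Planck 2018 gives $n_s=0.9649\pm0.0042$ \cite{Planck}. Combining Planck with ACT DR6 gives $0.9709\pm0.0038$, and adding lensing and DESI data gives $0.9743\pm0.0034$ \cite{ACT}.

For given $y_*$ and $Q_*$, the condition $\Delta_{\cal R}=A_s$ fixes the parameters of our model. From Eqs.~(\ref{Delta}), (\ref{SR}) and (\ref{Gamma}) we find, with all quantities taken at the pivot,
\begin{equation}
\frac TH=\left(\frac{9Q^2F}{4\pi^2C_rA_s}\right)^{1/3},\quad
\frac{M}{M_p}=\frac{2y\sqrt{2Q/C_r}}{(1+Q)(y-1)^2}\left(\frac HT\right)^2,\quad
\theta_0=\frac{3(1+Q)(y-1)}{2y}\sqrt{\frac{C_rT}{\kappa H}}\,.
\label{scales}
\end{equation}

\subsection{Strong regime, $Q\gg1$}

We first revisit the linear law $\Gamma=C_1T$. Setting $c=1$ and $m=-1/2$ in Eqs.~(\ref{w}) and (\ref{master}) gives
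\begin{equation}
1-n_s=\frac{2(y+1)(1-\sigma)}{3D(1+Q)(y-1)^2}\,.
\label{linear}
\end{equation}
If the growing mode is omitted, then $\sigma=-1/2$ and the tilt is red, as in Ref.~\cite{SMC}. With the growing mode, $\sigma\to5/2$ and the tilt is blue for every $y$. The fit of Ref.~\cite{WLI} places the change of sign at $Q\approx10$. More generally, for $\Gamma\propto T^c$ with $c\ge1$ and $w>0$, the bracket in Eq.~(\ref{master}) is at most $(3-w)(y+1)$. At large $Q$ we have $w=(9+12c)/(4+c)>3$, so all these laws give a blue spectrum.

The situation changes for the coupling in Eq.~(\ref{SJy}). With $m=1/2$ we have $u=y^{3/2}/(y-1)$, and
\begin{equation}
\frac{d\ln Q}{d\ln y}=\frac{y-3}{2D(y-1)}\,,\qquad
1-n_s=\frac{2\left[3(y+1)+w(y-3)\right]}{3(1+Q)(y-1)^2}\,.
\label{ns}
\end{equation}
As the field rolls down, $Q$ decreases until $y=3$ and increases afterwards. The position of the minimum does not depend on $\gamma(T_J)$. The spectrum is red for all $y\ge3$ if $w\ge0$, and at the minimum $w$ drops out altogether:
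\begin{equation}
n_s=1-\frac{2}{1+Q_*}\qquad\text{for}\quad y_*=3 .
\label{main}
\end{equation}
This relation does not involve $F$, the gauge group or the running of the gauge coupling. It would also be unaffected by a change in the noise term of the radiation equation, since that alters only $F$. A second derivative of the spectrum gives the running at the same point,
\begin{equation}
\frac{dn_s}{d\ln k}=\frac{w-9}{12}\,(1-n_s)^2 .
\label{running}
\end{equation}
The linear coupling is singled out among powers. For $\theta\propto(y-1)^p$ one finds $u\propto y^{3/2}(y-1)^{2p-3}$, which has a stationary point at $y>1$ only if $3/4<p<3/2$.

Next we relate $Q_*$ to $N$, still for an arbitrary $\gamma(T_J)$. Let $y_*=3$ and $Q_*\ge1$. For $1<y\le3$ we have $Q\ge Q_*\ge1$, and hence $D\ge1$. It follows that $d\ln(1+Q)/d\ln u=Q/[(1+Q)D]$ lies between $0$ and $1$, so
\begin{equation}
1+Q_*\le1+Q\le(1+Q_*)\,\frac{u(y)}{u(3)}\,.
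\label{sandwich}
\end{equation}
The upper bound shows that $(1+Q)(y-1)^2\to0$ as $y\to1$. Therefore $\epsilon_H$ reaches unity and inflation ends without any additional field. Inserting the same bound into Eq.~(\ref{N}) and extending the integral down to $y=1$, we get
\begin{equation}
N\le\frac34\,\frac{1+Q_*}{u(3)}\int_1^3\sqrt y\,dy=\left(1-3^{-3/2}\right)(1+Q_*)\,.
\label{Nup}
\end{equation}
The lower bound in Eq.~(\ref{sandwich}) implies $(y_e-1)^2\le4/[3(1+Q_*)]$. Using $\int_1^{y_e}(1-1/y)\,dy\le\frac12(y_e-1)^2$, we get
\begin{equation}
N\ge\frac34(2-\ln3)(1+Q_*)-\frac12\,.
\label{Nlow}
\end{equation}
Combining these two inequalities with Eq.~(\ref{main}), we arrive at
\begin{equation}
\frac{3(2-\ln3)}{2N+1}\ \le\ 1-n_s\ \le\ \frac{2\left(1-3^{-3/2}\right)}{N}\,,
\label{bounds}
\end{equation}
that is, $1.35/(N+\frac12)\le1-n_s\le1.62/N$.

Every $Q_*\ge1$ can be realized at $y_*=3$ with the observed amplitude, by choosing $M$ and $\theta_0$ from Eq.~(\ref{scales}). By continuity and Eqs.~(\ref{Nup}) and (\ref{Nlow}), any required number of e-folds is attained. For $45\le N\le55$ we conclude that
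\begin{equation}
54<Q_*<82\,,\qquad 0.964<n_s<0.976\,.
\end{equation}
Thus every bath in the class (\ref{family}) with $m=1/2$ admits a strongly dissipative solution whose tilt lies in the range spanned by the measurements.

We now specialize to $c=3$, in order to find the energy scales and to move away from $y_*=3$. This value is exact for a conformal plasma and is the customary approximation for sphaleron heating. Here $d\ln(1+Q)/d\ln u=4Q/(7Q+1)$, so $1+Q\propto u^{4/7}$, with a relative error $1/(7Q+1)$ in the exponent. The integral in Eq.~(\ref{N}) reduces to $\int y^{-1/7}(y-1)^{3/7}dy$ and yields
\begin{equation}
N=\frac{21}{40}(1+Q_*)\frac{(y_*-1)^2}{y_*}J(y_*)-\frac{7J(y_e)}{10\,y_e}\,,\qquad
J(y)={}_2F_1\!\left(\frac17,1;\frac{17}7;1-\frac1y\right).
\label{Nc3}
\end{equation}
The end point follows from $(1+Q_*)[u(y_e)/u(y_*)]^{4/7}(y_e-1)^2=4/3$. Since $J(3)=1.053$, the stationary point has $1-n_s\simeq1.47/(N+0.6)$.

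The value of $N$ is not free. At the end of inflation $\rho_r\simeq V/2$, and the total energy density is $\rho_e\simeq3M^2M_p^2/[2y_e^2(1+Q_e)]$. The scalaron is overdamped and relaxes at the rate $M^2/\Gamma$. This rate is of order $H$ at that time and grows relative to $H$ as the plasma cools, so radiation takes over. We assume that the plasma later shares its energy with the Standard Model, with about $120$ degrees of freedom in total and no intermediate matter era. The usual matching of scales \cite{LiddleLeach} then reads
\begin{equation}
N=61.6+\ln\frac{H_*}{\rho_e^{1/4}}\,.
\label{match}
\end{equation}

For the amplitude we use the fit of Ref.~\cite{MG}. For $1\ll x\le10^3$, with $x=3Q$, it is
\begin{equation}
F\simeq3.7\times10^{-8}x^6+\frac{14}{3}\left(1+\frac{x^2}{25}\right).
\label{fit}
\end{equation}
In the range of interest this gives $\sigma\simeq6$ and $w\simeq5$. For each $y_*$, Eqs.~(\ref{scales}), (\ref{Nc3}) and (\ref{match}) form one algebraic equation for $Q_*$. Its solutions for $g_*=16$ are listed in Table~\ref{tab}.

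\begin{table}[h]
\centering
\begin{tabular}{ccccccccc}
\hline\hline
$\ y_*\ $ & $\ J(y_*)\ $ & $\quad y_e\quad$ & $\ Q_*\ $ & $\quad N\quad$ & $T/H$ & $M/M_p$ & $\theta_0\sqrt\kappa$ & $\quad n_s\quad$\\
\hline
4 & 1.063 & 1.13 & 38 & 48.6 & $\ 1.4\times10^5\ $ & $\ 4.5\times10^{-12}\ $ & $\ 3.8\times10^4\ $ & 0.962\\
3 & 1.053 & 1.09 & 64 & 47.4 & $5.5\times10^5$ & $3.8\times10^{-13}$ & $1.1\times10^5$ & 0.969\\
2.5 & 1.046 & 1.07 & 94 & 46.5 & $1.5\times10^6$ & $6.0\times10^{-14}$ & $2.4\times10^5$ & 0.975\\
2 & 1.036 & 1.05 & 167 & 45.1 & $7.0\times10^6$ & $3.9\times10^{-15}$ & $7.7\times10^5$ & 0.984\\
\hline\hline
\end{tabular}
\caption{Leading-order predictions for $c=3$ and $g_*=16$, with $w=5$. Changing $w$ by one unit changes $n_s$ by $0.002$, $0$, $0.002$ and $0.004$ in the four rows.}
\label{tab}
\end{table}

At $y_*=3$ we find $Q_*\simeq64$ and $n_s\simeq0.969$. This is about $1\sigma$ from Planck, $0.4\sigma$ from Planck with ACT, and $1.5\sigma$ from the combination with DESI. Equation (\ref{running}) gives a running of about $-3\times10^{-4}$. The fit (\ref{fit}) enters this value of $n_s$ only through $N$. An error of a factor of ten in $F$ would shift $N$ by $0.8$ and $n_s$ by $5\times10^{-4}$. No fine tuning of $y_*$ is needed, since $n_s$ stays between $0.962$ and $0.975$ while $\theta_0$ varies by a factor of six.

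At the same point, $H\simeq3\times10^5$~GeV and $T\simeq2\times10^{11}$~GeV. The vacuum tensor modes give $r=2H^2/(\pi^2M_p^2A_s)\sim10^{-18}$. Through Eq.~(\ref{M}), the parameters of the HS action are constrained by
\begin{equation}
12\alpha+\frac{3\xi^2}{\lambda}\simeq7\times10^{24}\,,
\label{HS}
\end{equation}
to be compared with $6\times10^9$ in cold inflation. For $\lambda=0.01$, any $1\ll\xi\lesssim10^{11}$ is allowed with positive $\alpha$.

We should check that this solution lies within the range of validity of Eq.~(\ref{Gamma}). We take $SU(3)$ with $\alpha_g\simeq0.15$, so that $\kappa\simeq10^{-2}$ and $\theta_0\simeq10^6$. The plasma relaxes at a rate of order $N_c^2\alpha_g^2T\sim10^5H$, far above $\Gamma\simeq200H$. The balance $4H\rho_r=\kappa T^3\dot\theta^2$ and the definition of $Q$ give
\begin{equation}
\frac{|\dot\theta|}{T}=\sqrt{\frac{4C_rH}{\kappa T}}\simeq0.06\,,\qquad \frac fT=\sqrt{\frac{\kappa T}{3QH}}\simeq5\,,\qquad \frac{|\dot\phi|}{f^2}\simeq0.01\,.
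\end{equation}
The bias on the sphalerons is thus small, and the temperature is well below the cutoff of order $8\pi f/\alpha_g$. The instanton potential is at most of order $(2\pi/\alpha_g)^6e^{-2\pi/\alpha_g}T^4$ \cite{GPY}, and its force is below $10^{-5}V'$. The force from the trace of the plasma stress tensor is at most $\rho_r/2V\simeq10^{-3}$ times $V'$.

In pure $SU(3)$ at this coupling, running lowers $c$ to about $1.7$, and this reduces $F$. Equations (\ref{main}) and (\ref{bounds}) are unchanged, but the scales in Table~\ref{tab} move. For example, a reduction of $F$ by $10^3$ raises $N$ by $2.3$, raises $|\dot\theta|/T$ to $0.2$ and lowers $f/T$ to $1.7$.

Finally, we consider the error of working at leading order in slow roll. What follows is an estimate based on the large-$Q$ picture of Ref.~\cite{GrahamMoss}, and not a complete next-order calculation. A mode is generated at $k/a\sim\sqrt{\Gamma H}$, with a variance of $\delta\phi/\dot\phi$ proportional to $\sqrt{\Gamma H}\,T/\dot\phi^2$. Until it reaches the sound horizon the total pressure stays uniform, so $\delta\rho_r=3V'\delta\phi$. Perturbing $\Gamma\dot\phi=-V'$ then gives $\delta\phi/\dot\phi\propto(a^3T^4)^c$.

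The spectrum therefore contains a factor $B=(\Gamma H)^{3c+1/2}\,T^{1-8c}/\dot\phi^2$ that should be evaluated at the time of generation. This precedes the end of the growth by roughly $\frac12\ln(Q/7)\simeq1$ e-fold. For $c=3$ we have $B\propto Q^{69/4}(1-1/y)^{19}y^{27/2}$, and at $y=3$
\begin{equation}
\frac{d^2\ln B}{dN^2}\simeq-\frac{18}{(1+Q)^2}\simeq-0.004\,.
\end{equation}
We accordingly assign an uncertainty of about $0.005$ to $n_s$. This is well inside the range covered by Table~\ref{tab}, so it would move the preferred value of $\theta_0$ without removing the agreement with the data.

\subsection{Weak regime, $Q\ll1$}

For completeness, we apply the same dissipative parameter with $c=3$ at $Q\ll1$. The spectrum is then the sum of Eq.~(\ref{Delta}) and the vacuum term $(H^2/2\pi\dot\phi)^2$, and $F$ tends to a constant \cite{MG}. Hence $\sigma\to0$, $D=1/4$ and $w=5$. The pivot lies on the plateau, at $y\simeq4N/3$. Equation (\ref{ns}) gives $1-n_s=4/N$ for the thermal part, while the vacuum part has the cold value $2/N$. If $\Delta_{\rm th}$ denotes the thermal part of the total spectrum $\Delta_{\rm tot}$, we obtain at leading order in $1/N$
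\begin{equation}
n_s=1-\frac2N\left(1+\frac{\Delta_{\rm th}}{\Delta_{\rm tot}}\right).
\end{equation}
Weak dissipation can only make the spectrum redder than in the cold HS model. In this regime $n_s\lesssim0.967$ for $N\le60$, so the higher central values found with ACT are not reached.

\section{Conclusion}
\label{concl}

In this work, we have shown that the HS model can inflate in the strong dissipative regime with the observed scalar tilt. The linear law $\Gamma=C_1T$ does not achieve this at large $Q$ once the growing mode is included, and neither does the axion-like coupling. A linear coupling of the conformal factor to a Yang-Mills topological density does. The reason is that the Jordan-frame temperature depends only on $Q$, which forces $Q$ to have a minimum at $y=3$. There the tilt is given by Eq.~(\ref{main}) and bounded by Eq.~(\ref{bounds}), whatever the amplification of the perturbations. For cubic dissipation we have found $Q_*\simeq64$ and $n_s\simeq0.969$, together with the constraint (\ref{HS}) on the HS parameters.

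These results hold at leading order in slow roll, and we have only estimated the next order. The energy scales rely on a published fit for $F$. The large values of $\theta_0$ and of the combination in Eq.~(\ref{HS}) are inputs, and we have not given an ultraviolet completion or a model for the transfer of energy to the Standard Model.

The scenario can be tested. A detection of primordial tensor modes would exclude the strong regime. At leading order its bispectrum is that of sphaleron heating with $\Gamma/H\simeq200$. This lies in the range studied in Ref.~\cite{MG}, where $0.7<|f_{\rm NL}|<50$ and the shape differs from the equilateral one. A likelihood analysis of this shape, together with a full next-order calculation of the tilt, is left for future work.

\begin{thebibliography}{99}
\bibitem{Starobinsky} A.~A.~Starobinsky, Phys.\ Lett.\ B {\bf 91}, 99 (1980).
\bibitem{Guth} A.~H.~Guth, Phys.\ Rev.\ D {\bf 23}, 347 (1981).
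\bibitem{Linde} A.~D.~Linde, Phys.\ Lett.\ B {\bf 108}, 389 (1982).
\bibitem{BereraFang} A.~Berera and L.-Z.~Fang, Phys.\ Rev.\ Lett.\ {\bf 74}, 1912 (1995).
\bibitem{Berera} A.~Berera, Phys.\ Rev.\ Lett.\ {\bf 75}, 3218 (1995).
\bibitem{YokoyamaLinde} J.~Yokoyama and A.~D.~Linde, Phys.\ Rev.\ D {\bf 60}, 083509 (1999).
\bibitem{BGK} K.~V.~Berghaus, P.~W.~Graham and D.~E.~Kaplan, JCAP {\bf 03}, 034 (2020), arXiv:1910.07525.
\bibitem{Bezrukov} F.~L.~Bezrukov and M.~Shaposhnikov, Phys.\ Lett.\ B {\bf 659}, 703 (2008).
\bibitem{Salvio} A.~Salvio and A.~Mazumdar, Phys.\ Lett.\ B {\bf 750}, 194 (2015).
\bibitem{Calmet} X.~Calmet and I.~Kuntz, Eur.\ Phys.\ J.\ C {\bf 76}, 289 (2016).
\bibitem{Ema} Y.~Ema, Phys.\ Lett.\ B {\bf 770}, 403 (2017).
\bibitem{He} M.~He, A.~A.~Starobinsky and J.~Yokoyama, JCAP {\bf 05}, 064 (2018).
\bibitem{SMC} D.~Samart, P.~Ma-adlerd and P.~Channuie, arXiv:2105.14552.
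\bibitem{Kamali} V.~Kamali, Eur.\ Phys.\ J.\ C {\bf 78}, 975 (2018).
\bibitem{Eadkhong} T.~Eadkhong, P.~Dam-O, P.~Channuie and D.~Momeni, arXiv:2303.00572.
\bibitem{Cheng} W.~Cheng, X.~Peng, J.-w.~Zhang, R.~Zhou and Y.~Pan, arXiv:2604.17467.
\bibitem{Casado} A.~Casado-Turri\'on, P.~B.~Ferraz, M.~Kar\v{c}iauskas and J.~J.~Terente D\'iaz, arXiv:2608.20293.
\bibitem{GrahamMoss} C.~Graham and I.~G.~Moss, JCAP {\bf 07}, 013 (2009), arXiv:0905.3500.
\bibitem{BBMR} M.~Bastero-Gil, A.~Berera, I.~G.~Moss and R.~O.~Ramos, JCAP {\bf 05}, 004 (2014).
\bibitem{MG} M.~Mirbabayi and A.~Gruzinov, JCAP {\bf 02}, 012 (2023), arXiv:2205.13227.
\bibitem{DasRamos} S.~Das and R.~O.~Ramos, Phys.\ Rev.\ D {\bf 102}, 103522 (2020).
\bibitem{DGK} W.~DeRocco, P.~W.~Graham and S.~Kalia, JCAP {\bf 11}, 011 (2021), arXiv:2107.07517.
\bibitem{WI2easy} G.~S.~Rodrigues and R.~O.~Ramos, arXiv:2504.17760.
\bibitem{Savchenko} O.~Savchenko and Y.~Shtanov, JCAP {\bf 10}, 040 (2018).
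\bibitem{Durrer} R.~Durrer, O.~Sobol and S.~Vilchinskii, Phys.\ Rev.\ D {\bf 106}, 123520 (2022).
\bibitem{BDZ} K.~V.~Berghaus, M.~Drewes and S.~Zell, arXiv:2503.18829.
\bibitem{Mojahed} M.~A.~Mojahed, arXiv:2611.31600.
\bibitem{McLerran} L.~D.~McLerran, E.~Mottola and M.~E.~Shaposhnikov, Phys.\ Rev.\ D {\bf 43}, 2027 (1991).
\bibitem{MooreTassler} G.~D.~Moore and M.~Tassler, JHEP {\bf 02}, 105 (2011).
\bibitem{MossXiong} I.~G.~Moss and C.~Xiong, JCAP {\bf 11}, 023 (2008).
\bibitem{Planck} Y.~Akrami et al.\ (Planck), Astron.\ Astrophys.\ {\bf 641}, A10 (2020).
\bibitem{ACT} T.~Louis et al.\ (ACT), JCAP {\bf 11}, 062 (2025), arXiv:2503.14452.
\bibitem{WLI} M.~Bastero-Gil, A.~Berera, R.~O.~Ramos and J.~G.~Rosa, Phys.\ Rev.\ Lett.\ {\bf 117}, 151301 (2016).
\bibitem{LiddleLeach} A.~R.~Liddle and S.~M.~Leach, Phys.\ Rev.\ D {\bf 68}, 103503 (2003).
\bibitem{GPY} D.~J.~Gross, R.~D.~Pisarski and L.~G.~Yaffe, Rev.\ Mod.\ Phys.\ {\bf 53}, 43 (1981).
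\end{thebibliography}

\end{document}
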